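# Node privacy is free for graphon estimation once $n\varepsilon\gtrsim k^2\log k\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known error bounds for $\varepsilon$-node-private graphon estimation with $k$ equal blocks contain the term $k^2\log n/(n\varepsilon)$. Borgs, Chayes, Smith and Zadik asked whether it is necessary. We replace it by $\exp(-c\,n\varepsilon/(k^2\log k))$ and show that the exponent is optimal up to the factor $\log k$. For $\alpha$-Hölder graphons we improve the privacy term from $(\log n/(n\varepsilon))^{\alpha/(1+\alpha)}$ to $(n\varepsilon)^{-\alpha}$, which is optimal up to a constant.

## 1. Introduction

### Setting

Let $\mathcal W_\Lambda$ be the set of symmetric measurable $W:[0,1]^2\to[0,\Lambda]$ with $\int W=1$. The bound $\Lambda$ is known and the density $\rho\in(0,1/\Lambda]$ is unknown. We observe a graph $G$ on $[n]$, with $n\ge16$. It is generated by drawing i.i.d. uniform $x_1,\dots,x_n\in[0,1]$ and joining each pair $i<j$ independently with probability $\rho W(x_i,x_j)$.

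An algorithm is *$\varepsilon$-node-private* if, on every input graph, changing the edges at one vertex changes the probability of each output event by at most a factor $e^\varepsilon$. Our theorems assume $0<\varepsilon\le1$. The *risk* of an estimator is $\mathbb E\,\delta_2(\hat W,W)^2$, where $\delta_2(W,W')=\inf_\phi\|W^\phi-W'\|_2$ and $\phi$ ranges over measure-preserving bijections.

For a square matrix $B$, let $W[B]$ be the associated step function with equal blocks. The approximation and sampling errors of [1] are
$$\mathrm{app}_k=\min_{B\in\mathbb R^{k\times k}}\|W-W[B]\|_2,\qquad \mathrm{sam}_n=\min_{\sigma\in S_n}\big\|W-W[(W(x_{\sigma i},x_{\sigma j}))_{i,j}]\big\|_2 .$$

For $0<\alpha\le1$ and $M>0$, let $\mathcal H(\alpha,M)$ consist of the $W\in\mathcal W_\Lambda$ with $|W(x,y)-W(x',y')|\le M(|x-x'|+|y-y'|)^\alpha$. Positive constants $c,C$ depend only on $\Lambda$, and also on $\alpha,M$ in statements about this class. On $\mathcal H(\alpha,M)$, by [1, Appendix E],
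$$\mathrm{app}_k^2\le Ck^{-2\alpha},\qquad \mathbb E\,\mathrm{sam}_n^2\le Cn^{-\alpha}.\tag{1}$$

### Previous results

Borgs, Chayes and Smith [1] gave the first consistent node-private estimator. Borgs, Chayes, Smith and Zadik [2] improved the non-private part of its error bound. Assuming among other things that $\rho n\varepsilon/\log n\to\infty$, they obtained risk of order
$$\mathrm{app}_k^2+\mathbb E\,\mathrm{sam}_n^2+\frac kn+\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2}+\frac{k^2\log n}{n\varepsilon}+\frac1{(\rho n\varepsilon)^2}.$$
The terms without $\varepsilon$ correspond to the non-private bounds of Klopp, Tsybakov and Verzelen [4]. Whether $k^2\log n/(n\varepsilon)$ is necessary is left open in [2].

Chen, Ding, d'Orsi, Hua, Liu and Steurer [3] obtained, in time $n^{\mathrm{poly}(k)}$, risk of order
$$\mathrm{app}_k^2+\sqrt{k/n}+\frac{k}{\rho n}+\frac{k^2\log n}{n\varepsilon}.$$
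They also proved that small constant error requires $n\varepsilon\gtrsim k^2$. That lower bound does not say how the error decays above this threshold. (In [2, 3], $\mathrm{app}_k$ is minimized over rearrangements of $W$. Our theorem can be applied to any rearrangement.)

On $\mathcal H(\alpha,M)$, optimizing these bounds over $k$ gives at best $(\log n/(n\varepsilon))^{\alpha/(1+\alpha)}$. Recent work on node-private block models [5, 6] concerns the different problem of recovering vertex labels.

### New results

**Theorem 1.** Let $k\ge2$ and $n\varepsilon\ge C\log\log n$. There is an $\varepsilon$-node-private estimator with $k$ equal blocks such that, for all $W\in\mathcal W_\Lambda$ and all $\rho$,
$$\mathbb E\,\delta_2(\hat W,W)^2\le C\Big(\mathrm{app}_k^2+\mathbb E\,\mathrm{sam}_n^2+\frac{\log k}{\rho n}+e^{-c\psi}\Big),\qquad \psi=\max\Big\{\sqrt{\frac{n\varepsilon}{k^2}},\ \frac{n\varepsilon}{k^2\log k}\Big\}.$$
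In particular, the last term can be omitted when $n\varepsilon\ge Ck^2\log k\log n$.

**Theorem 2.** Let $n\varepsilon\ge C\log\log n$. There is an $\varepsilon$-node-private estimator, depending on $\alpha$ and $M$, such that for all $W\in\mathcal H(\alpha,M)$ and all $\rho$,
$$\mathbb E\,\delta_2(\hat W,W)^2\le C\Big((n\varepsilon)^{-\alpha}+\frac{\log(n\varepsilon)}{\rho n}\Big).$$

**Theorem 3.** Let $\Lambda\ge2$. For every $\rho$, even if it is known, every $\varepsilon$-node-private estimator has worst-case risk at least

- (a) $c\exp(-Cn\varepsilon/k^2)$ over graphons in $\mathcal W_\Lambda$ with $k\ge2$ equal blocks;
- (b) $c\min\{1,k^2/(n\varepsilon)\}$ over graphons in $\mathcal W_\Lambda$ with at most $k$ blocks of arbitrary sizes, for $k\ge4$;
- (c) $c\,(1+n\varepsilon)^{-\alpha}$ over $\mathcal H(\alpha,M)$.

These results answer the question of [2]. For equal blocks, the setting of the upper bounds in [1, 2, 3], the privacy term decays faster than every power of $k^2/(n\varepsilon)$. For arbitrary block sizes, $k^2/(n\varepsilon)$ is necessary. Two further consequences are:

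- For exact $k$-block graphons with constant $\rho$ and $\varepsilon$, the non-private bound $\sqrt{k/n}$ was known to be privately attainable for $k\lesssim(n/\log^2n)^{1/3}$. It is now attained for $k\le c\sqrt n/\log n$. Consistency is impossible for $k\gtrsim\sqrt n$.
- The private minimax rate on $\mathcal H(\alpha,M)$ is $\Theta((n\varepsilon)^{-\alpha})$ whenever Theorems 2 and 3 apply and $\rho n\ge(n\varepsilon)^\alpha\log(n\varepsilon)$.

The earlier bounds are vacuous unless $n\varepsilon\gtrsim\log n$, so our assumption on $n\varepsilon$ loses nothing relative to them. As in [1, 2], our algorithms are not efficient. For growing $k$, a factor of at most $\log k$ remains between the exponents in Theorems 1 and 3(a).

### Method

A private selection among all block matrices is accurate outside a small fraction of the rows. We then select again, among the matrices obtained by relabeling the first answer and overwriting that fraction of its rows. This list is much shorter, so the second answer has fewer bad rows. We iterate until no bad row is left, and assemble the answers.

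Done naively, this pays the statistical error in every round. Section 3 constructs an estimator whose errors telescope over the rounds, so the error is paid once.

We use several existing ideas: the exponential mechanism [7], scores that count data modifications [8, 9], a variant of the shifted inverse mechanism [10], the exponential-moment analysis of tempered posteriors [11], Pikhurko's rounding of fractional overlays [12], and volume lower bounds [13].

## 2. Preliminaries

For a $d\times d$ matrix $X$, put $\|X\|^2=d^{-2}\sum_{i,j}X_{ij}^2$. Let $X|_T$ be $X$ with all entries outside $T\times T$ set to zero.

The norm of row $i$ of an $n\times n$ matrix is $(n^{-1}\sum_jX_{ij}^2)^{1/2}$. For $1\le r\le n$ define
$$N_r(X)^2=\max_{|R|=r}\frac1{rn}\sum_{i\in R}\sum_jX_{ij}^2 .$$
This is a norm that does not increase under restriction. We have $N_r\le N_1$, where $N_1$ is the largest row norm, and $N_n=\|\cdot\|$.

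Let $\mathcal B$ be the set of symmetric $k\times k$ matrices with entries in $[0,1]$. For any map $z$ into $[k]$, write $B_z=(B_{z(i)z(j)})_{i,j}$. An *equipartition* is a map $[n]\to[k]$ whose classes have size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. These sizes lie in $[n/(2k),2n/k]$.

The algorithm has a precision parameter $h\in(0,1/2]$. Through Section 5 we assume $n\varepsilon\ge C\log\log n$ and
$$\rho n\ge128,\qquad n\ge2^{15}k^2,\qquad k^2\log(1/h)\le n\log k.\tag{2}$$
An $\varepsilon'$-node-private step is said to have *cost* $n\varepsilon'$. Costs add under adaptive composition. All privacy claims hold for every input graph.

**Lemma 4.** Let $\mathcal Y$ be finite. For $y\in\mathcal Y$ and $0\le l\le J$, let $s(y,l)$ be a function of the graph with node sensitivity at most 1, and suppose $s(y,J)=0$. For $\mu,\varepsilon'>0$, there is an $\varepsilon'$-node-private choice of $(y,l)$ such that, except with probability $|\mathcal Y|(J+1)e^{-\varepsilon'\mu/2}$,
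$$s(y,l)<3\mu,\qquad\text{and either } l=0 \text{ or } \min_{y'}s(y',l-1)>\mu .$$

*Proof.* Put
$$S(y,l)=\max\Big\{s(y,l)-2\mu,\ 2\mu-\min_{y'}s(y',l-1)\Big\},$$
omitting the second term when $l=0$. Sample $(y,l)$ with probability proportional to $e^{-\varepsilon'S/2}$. This is $\varepsilon'$-private because $S$ has sensitivity at most 1. The least $l$ with $\min_ys(y,l)\le2\mu$ gives a pair with $S\le0$. Hence each pair with $S\ge\mu$ has probability at most $e^{-\varepsilon'\mu/2}$. ∎

**Lemma 5.** At cost $n\varepsilon/2$ one can release $p\in(0,1]$ such that $\Lambda\rho\le p\le32\Lambda^2\rho$ with probability at least $1-Ce^{-cn\varepsilon}$. At most $C$ possible outputs lie in this interval.

*Proof.* Let $s(l)$ be the least number of vertices whose deletion leaves at most $2^l$ edges. It has sensitivity at most 1. Apply Lemma 4 with $|\mathcal Y|=1$, $J=\lceil2\log_2n\rceil$, $\mu=n/(24\Lambda)$ and $\varepsilon'=\varepsilon/2$. The failure probability is $(J+1)e^{-n\varepsilon/(96\Lambda)}\le e^{-cn\varepsilon}$.

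By the bounded differences inequality, $\sum_{i<j}W(x_i,x_j)\ge n^2/4$ except with probability $e^{-cn}$. Deleting fewer than $3\mu$ vertices reduces this sum by at most $n^2/8$. By Chernoff's bound, all such deletions leave at least $\rho n^2/16$ edges, except with probability $2^ne^{-\rho n^2/64}\le e^{-n}$. Also, $G$ has at most $\Lambda\rho n^2$ edges except with probability $e^{-n}$.

On these events, Lemma 4 gives $\rho n^2/16\le2^l\le2\Lambda\rho n^2$. Output $p=\min\{1,16\Lambda2^l/n^2\}$. ∎

### The target matrix

Fix a possible value of $p$ in the interval of Lemma 5. Put $F=(\rho/p)W$ and $H_{ij}=F(x_i,x_j)\in[0,1]$. Given $x$, the edge indicators $G_{ij}$ are independent Bernoulli$(pH_{ij})$ variables.

Let $\Gamma=h\mathbb Z\cap[0,1]$. Let $B^*\in\mathcal B$ be the matrix of block averages of $F$, rounded down to $\Gamma$. Then
$$\|F-W[B^*]\|_2\le\mathrm{app}_k+h.\tag{3}$$

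Order the vertices so as to attain $\mathrm{sam}_n$, and identify them with consecutive intervals of length $1/n$. Let $z^*(i)$ be the block containing the midpoint of the interval of $i$. Then $z^*$ is an equipartition, and block $z^*(i)$ contains at least half of that interval. Hence $\Theta^*=B^*_{z^*}$ satisfies
$$\|H-\Theta^*\|\le2(\mathrm{sam}_n+\mathrm{app}_k+h).$$
Our target accuracy $\tau$ is defined by
$$\tau^2=\mathrm{app}_k^2+\mathrm{sam}_n^2+\frac{\log k}{\rho n}+h^2 .$$

## 3. An estimator whose errors telescope

Let $\mathcal M$ consist of all $B_z$ with $B\in\mathcal B\cap\Gamma^{k\times k}$ and $z$ an equipartition. Then $\Theta^*\in\mathcal M$, and $\log|\mathcal M|\le3n\log k$ by (2). For $T\subseteq[n]$ define a probability distribution on $\mathcal M$ and its mean:
$$\pi_T(\Theta)\propto\exp\Big(\frac18\sum_{i<j,\ i,j\in T}\big(2G_{ij}\Theta_{ij}-p\Theta_{ij}^2\big)\Big),\qquad \hat\Theta^T=\sum_{\Theta\in\mathcal M}\pi_T(\Theta)\,\Theta .$$
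The matrix $\hat\Theta^T$ depends on $G$ only through the subgraph induced on $T$. It is never released.

**Lemma 6.** Let $\zeta=200/(pn)$. Given $x$, with probability at least $1-2e^{-n}$ there is a set function $f$ with $f(\emptyset)=0$ and $f([n])\le C\tau^2$ such that, for all $U\subseteq T\subseteq[n]$,
$$\frac1{n^2}\sum_{(i,j)\in T^2\setminus U^2}\big(\hat\Theta^T_{ij}-\Theta^*_{ij}\big)^2\le f(T)-f(U)+\zeta.\tag{4}$$

*Proof.* For $\Theta\in\mathcal M$ write $D=\Theta-H$ and
$$w_{ij}(\Theta)=\exp\Big(\tfrac18\big(2(G_{ij}-pH_{ij})D_{ij}-pD_{ij}^2\big)\Big).$$
Since $\mathbb E\,e^{u(G_{ij}-pH_{ij})}\le e^{pu^2}$ for $|u|\le1$,
$$\mathbb E\,w_{ij}\le e^{-pD_{ij}^2/16},\qquad \mathbb E\,w_{ij}^{-1}\le e^{3pD_{ij}^2/16}.\tag{5}$$
The weight $\pi_T(\Theta)$ is proportional to the product of $w_{ij}(\Theta)$ over the pairs $i<j$ in $T$. Let $Z(T)$ be the average of this product over $\mathcal M$, and put $f_0(T)=-\frac{32}{pn^2}\log Z(T)$.

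Fix $U\subseteq T$. Let $P$ be the set of pairs $i<j$ contained in $T$ but not in $U$, and put
$$\Xi=\sum_\Theta\pi_U(\Theta)\prod_{ij\in P}w_{ij}(\Theta)\,e^{pD_{ij}^2/16}.$$
The edges in $P$ are independent of $\pi_U$, so $\mathbb E\,\Xi\le1$ by (5). There are $3^n$ pairs $(U,T)$. Thus, except with probability $e^{-n}$, we have $\Xi\le e^{3n}$ for all of them. By Jensen's inequality,
$$\Xi=\frac{Z(T)}{Z(U)}\sum_\Theta\pi_T(\Theta)\,e^{\frac p{16}\sum_PD_{ij}^2}\ \ge\ \frac{Z(T)}{Z(U)}\exp\Big(\frac p{16}\sum_P(\hat\Theta^T_{ij}-H_{ij})^2\Big).$$
Take logarithms and add the diagonal entries, which contribute at most $1/n\le1/(pn)$. This gives
$$\frac1{n^2}\sum_{T^2\setminus U^2}(\hat\Theta^T_{ij}-H_{ij})^2\le f_0(T)-f_0(U)+\frac{97}{pn}.$$
So (4) holds with $f(T)=2f_0(T)+2\|(\Theta^*-H)|_T\|^2$.

To bound $f([n])$, keep only the term $\Theta^*$ in $Z([n])$. The second bound in (5) and Markov's inequality show that, except with probability $e^{-n}$,
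$$f_0([n])\le\frac{32(\log|\mathcal M|+n)}{pn^2}+3\|\Theta^*-H\|^2\le C\tau^2.\qquad∎$$

A union bound over the at most $C$ relevant values of $p$ shows that, with probability at least $1-Ce^{-cn\varepsilon}$, the conclusions of Lemmas 5 and 6 both hold for the released $p$. **In the accuracy statements below we fix such $x,G,p$. Probabilities then refer to the algorithm's remaining coins.**

Define the nonincreasing function
$$g(u)=\min\{f(T):|T^c|\le u\},\qquad u\ge0.$$
By (4), $f(U)\le f(T)+\zeta$ whenever $U\subseteq T$. Consequently
$$-\zeta\le g(u)\le f([n])\le C\tau^2,\qquad\text{and also}\qquad\zeta\log k\le C\tau^2.\tag{6}$$

## 4. Private selection

**Lemma 7.** Let $\mathcal L\subseteq\mathcal B$ be a nonempty public list of size at most $K$, let $1\le r\le n$, and let $0<\theta\le1$. There is a procedure $\mathrm{Select}(\mathcal L,r,\theta)$ of cost at most $C\theta^{-1}\log(Kk/h)$ that outputs $B\in\mathcal L$. Except with probability $h^2/k$, there are an equipartition $z$ and a set $U$ with $|U^c|\le\theta n$ such that
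$$N_r\big((B_z-\Theta^*)|_U\big)\le h+2\beta+3\nu .$$
Here $\beta$ is the minimum of $N_r(B'_{z'}-\Theta^*)$ over $B'\in\mathcal L$ and equipartitions $z'$, and
$$\nu^2=\frac nr\big(g(\theta n/4)-g(\theta n+r)+2\zeta\big).$$
In particular, $\nu\le C\tau$ when $r=n$. The procedure does not need to know $\beta$ or $\nu$.

*Proof.* Call $T$ an *$l$-witness* for $B$ if some equipartition $z$ satisfies
$$N_r\big((B_z-\hat\Theta^U)|_U\big)\le2^lh\quad\text{for all }U\subseteq T\text{ with }|U^c|\le\theta n .$$
The empty set is always a witness. Let $s(B,l)$ be the least value of $|T^c|$ over $l$-witnesses.

Being a witness depends only on the subgraph induced on $T$, and is inherited by subsets. So if the edges at a vertex $v$ change, $T\setminus\{v\}$ is still a witness. Thus $s$ has sensitivity at most 1. Also $s(B,J)=0$ for $J=\lceil\log_2(1/h)\rceil$.

Apply Lemma 4 with $\mu=\theta n/4$ and $\varepsilon'=\frac8{\theta n}\log(K(J+1)k/h^2)$, obtaining $(B,l)$. The cost and failure probability are as claimed.

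For accuracy, let $T^*$ attain $g(\mu)$. Suppose $U\subseteq T^*$, $|U^c|\le\theta n$ and $|R|=r$. Then $f(U)\le g(\mu)+\zeta$ and $f(U\setminus R)\ge g(\theta n+r)$. Applying (4) to $U\setminus R\subseteq U$ and maximizing over $R$ gives
$$N_r\big((\hat\Theta^U-\Theta^*)|_U\big)\le\nu.\tag{7}$$
Hence $T^*$ is an $l'$-witness for the matrix attaining $\beta$ whenever $2^{l'}h\ge\beta+\nu$. Since $T^*$ omits at most $\mu$ vertices, Lemma 4 gives $2^lh\le h+2(\beta+\nu)$.

Lemma 4 also gives an $l$-witness $T$ for the output $B$ with $|T^c|<3\mu$. The set $U=T\cap T^*$ omits at most $\theta n$ vertices. Adding the witness inequality for $U$ to (7) completes the proof. ∎

The next lemma turns closeness of vertex matrices into closeness of block matrices. Its three-term decomposition is adapted from [12].

**Lemma 8.** Let $B\in\mathcal B$, let $z$ be an equipartition, let $|U^c|\le\theta n$, and put $\Delta=\|(B_z-\Theta^*)|_U\|$. There are a permutation $\sigma$ of $[k]$ and a set $I\subseteq[k]$ with
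$$|I|\le9k(\theta+k/n),\qquad\|(B_\sigma-B^*)|_{I^c}\|\le9\Delta .$$

*Proof.* Put $P_{ab}=|\{i\in U:z^*(i)=a,\ z(i)=b\}|/\lceil n/k\rceil$. Its row and column sums are at most 1. By integrality of the bipartite matching polytope, $P$ is the mean incidence matrix of a random injection from a subset of $[k]$ into $[k]$. The expected number of points outside the domain is
$$k-|U|/\lceil n/k\rceil\le k(\theta+k/n).$$
Take three independent copies $\sigma_1,\sigma_2,\sigma_3$. For $u\ne v$ define
$$\Delta_{uv}^2=k^{-2}\sum_{a\in\operatorname{dom}\sigma_u}\ \sum_{b\in\operatorname{dom}\sigma_v}(B_{\sigma_ua,\sigma_vb}-B^*_{ab})^2 .$$
Independence gives $\mathbb E\Delta_{uv}^2=n^2\Delta^2/(k\lceil n/k\rceil)^2\le\Delta^2$.

Let $I^c$ consist of the $a\in\operatorname{dom}\sigma_1\cap\operatorname{dom}\sigma_3$ for which $\sigma_1a$ lies in the range of $\sigma_2$. Then $\mathbb E|I|\le3k(\theta+k/n)$. For $a,b\in I^c$, with $b'=\sigma_2^{-1}\sigma_1b$,
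$$B_{\sigma_1a,\sigma_1b}-B^*_{ab}=(B_{\sigma_1a,\sigma_2b'}-B^*_{ab'})+(B^*_{ab'}-B_{\sigma_3a,\sigma_2b'})+(B_{\sigma_3a,\sigma_1b}-B^*_{ab}).$$
Extend $\sigma_1$ to a permutation $\sigma$. Since $b\mapsto b'$ is injective,
$$\|(B_\sigma-B^*)|_{I^c}\|\le\Delta_{12}+\Delta_{32}+\Delta_{31},$$
and the right side has mean at most $3\Delta$. By Markov's inequality, each of the two claimed bounds fails with probability at most $1/3$. Some outcome therefore satisfies both. ∎

## 5. Repairing the bad rows

The labeling $z$ in Lemma 7 is not released. We first show that a short public list can replace it.

For $B\in\mathcal B$ and odd $L$, let $\mathcal R_L(B)$ consist of the symmetric matrices $B'$ with
$$B'_{ab}=\operatorname{median}_{1\le l\le L}B_{u_l(a),v_l(b)}\qquad(a\le b),$$
where $u_l,v_l:[k]\to[k]$ are arbitrary maps. Thus $|\mathcal R_L(B)|\le k^{2kL}$. From now on, $L$ is the least odd integer exceeding $4\log_2k$.

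**Lemma 9.** Let $X=(B_z-\Theta^*)|_U$ and $V_a=(z^*)^{-1}(a)$. Let $I=\{a:|V_a\cap U|<|V_a|/2\}$. For $a,b\notin I$, let $d_{ab}$ be the mean of $X_{ij}^2$ over $(V_a\cap U)\times(V_b\cap U)$. Then:

1. $|I|\le4k|U^c|/n$, and $k^{-1}\sum_{b\notin I}d_{ab}\le4N_1(X)^2$ for every $a\notin I$.
2. Some $B'\in\mathcal R_L(B)$ satisfies $(B'_{ab}-B^*_{ab})^2\le8d_{ab}$ for all $a,b\notin I$.
3. For each symmetric $\Omega\subseteq I^c\times I^c$, some $B'\in\mathcal R_1(B)$ satisfies $\sum_\Omega(B'_{ab}-B^*_{ab})^2\le\sum_\Omega d_{ab}$.

*Proof.* Each class indexed by $I$ has at least $n/(4k)$ vertices outside $U$. Each other class has at least $n/(4k)$ vertices inside $U$. This proves part 1.

For $a\notin I$, let each $u_l(a)$ and each $v_l(a)$ be the $z$-label of an independent uniform vertex of $V_a\cap U$. Define the maps arbitrarily on $I$. For all $a,b\notin I$, including $a=b$,
$$\mathbb E(B_{u_l(a),v_l(b)}-B^*_{ab})^2=d_{ab}.$$
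Using a single sample proves part 3.

Each sample has squared error above $8d_{ab}$ with probability at most $1/8$. The median does so with probability at most $2^L8^{-L/2}<k^{-2}$. A union bound proves part 2. ∎

Put $\theta_j=2^{-10j}$ and $Q=k\log^2k+\log(1/h)$.

**Proposition 10.** Let $t\ge1$ satisfy $\theta_t\ge2^{-15}/k$. For $1\le j\le t$, let $\mathcal V_j\subseteq[0,1]^k$ be a public finite set such that every row of $B^*$ is within $h_j$ of $\mathcal V_j$ in the supremum norm. At cost at most
$$C\Big(k\sum_{j=1}^t\log|\mathcal V_j|+Q/\theta_t\Big),\tag{8}$$
one can release a list $\mathcal A\subseteq\mathcal B$ with $\log|\mathcal A|\le Ck\log^2k$ and the following property. Except with probability $Ch^2$, there are $B\in\mathcal A$ and $I\subseteq[k]$ with
$$|I|\le8\theta_tk,\qquad\|(B-B^*)|_{I^c}\|^2\le C\Big(\tau^2+\sum_{j=1}^t\theta_jh_j^2\Big).$$

*Proof.* The assumptions give $t\le C\log k$ and $\theta_tn\ge1$.

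**The rounds.** Set $B^{(0)}=0$. For $j=1,\dots,t$, let $\mathcal L_j$ consist of all matrices obtained as follows.

- Choose $B'\in\mathcal R_L(B^{(j-1)})$, a set $I\subseteq[k]$ with $|I|\le8\theta_{j-1}k$, and vectors $v_a\in\mathcal V_j$ for $a\in I$.
- For $a\le b$, let the $(a,b)$ and $(b,a)$ entries be $v_a(b)$ if $a\in I$, $v_b(a)$ if only $b$ is in $I$, and $B'_{ab}$ otherwise.

Then set $B^{(j)}=\mathrm{Select}(\mathcal L_j,r_j,\theta_j)$ with $r_j=\lceil\theta_jn\rceil$.

The list $\mathcal L_j$ depends on $G$ only through the previous output, and
$$\log|\mathcal L_j|\le Ck\log^2k+8\theta_{j-1}k\log|\mathcal V_j|.$$
Summing the costs in Lemma 7 gives (8). All rounds succeed except with probability $th^2/k\le Ch^2$. Assume that they do.

**The error recursion.** Take the equipartition $z_j$ and the set $U$ given by Lemma 7 in round $j$, and write $\beta_j,\nu_j$ for its parameters. Remove from $U$ the $r_j-1$ rows of largest error, and call the result $U_j$. Then $|U_j^c|\le2\theta_jn$. The $r_j$-th largest row norm of a matrix is at most its $N_{r_j}$ norm, so
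$$e_j:=N_1\big((B^{(j)}_{z_j}-\Theta^*)|_{U_j}\big)\le h+2\beta_j+3\nu_j .$$
Apply Lemma 9 to $(B^{(j)},z_j,U_j)$ to obtain $I_j$ and $d^{(j)}_{ab}$. Then $|I_j|\le8\theta_jk$. Put $I_0=[k]$ and $e_0=0$.

To bound $\beta_j$, take the matrix from Lemma 9(2) for round $j-1$, or the zero matrix if $j=1$. Overwrite its rows in $I_{j-1}$ by approximations from $\mathcal V_j$ to the rows of $B^*$. The result $B$ belongs to $\mathcal L_j$, and Lemma 9(1) gives
$$N_1(B_{z^*}-\Theta^*)^2\le\max_a\frac2k\sum_b(B_{ab}-B^*_{ab})^2\le64e_{j-1}^2+2h_j^2 .$$
Thus $\beta_j\le8e_{j-1}+2h_j$. Since $\sqrt{\theta_j/\theta_{j-1}}=1/32$,
$$\sqrt{\theta_j}\,e_j\le\tfrac12\sqrt{\theta_{j-1}}\,e_{j-1}+\sqrt{\theta_j}\,(h+4h_j+3\nu_j).\tag{9}$$

**Telescoping.** We have $r_j\ge\theta_jn$ and $\theta_jn+r_j\le3\theta_jn\le\theta_{j-1}n/4$. Therefore
$$\theta_j\nu_j^2\le g(\theta_jn/4)-g(\theta_{j-1}n/4)+2\zeta .$$
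By (6), $\sum_j\theta_j\nu_j^2\le f([n])+(2t+1)\zeta\le C\tau^2$. Taking $\ell_2$ norms over $j$ in (9) now yields
$$\sum_{j=1}^t\theta_je_j^2\le C\Big(\tau^2+\sum_{j=1}^t\theta_jh_j^2\Big).\tag{10}$$

**Assembly.** Let $\mathcal A$ consist of all matrices obtained as follows. For each $1\le j\le t$, choose a set $J_j\subseteq[k]$ and a matrix $E^{(j)}\in\mathcal R_1(B^{(j)})$. Let the $(a,b)$ entry be $E^{(j)}_{ab}$ for the first $j$ with $a,b\notin J_j$, and zero if there is no such $j$. This step is post-processing, and $\log|\mathcal A|\le t\log(2^kk^{2k})\le Ck\log^2k$.

Consider the choice $J_j=I_j$, and let $\Omega_j$ be the set of entries taken from round $j$. These symmetric sets cover $I_t^c\times I_t^c$. Each pair in $\Omega_j$ has both coordinates outside $I_j$ and at least one in $I_{j-1}$. By parts 3 and 1 of Lemma 9, we can choose $E^{(j)}$ so that
$$\frac1{k^2}\sum_{\Omega_j}(E^{(j)}_{ab}-B^*_{ab})^2\le\frac1{k^2}\sum_{\Omega_j}d^{(j)}_{ab}\le\frac{2|I_{j-1}|}k\cdot4e_j^2\le2^{16}\theta_je_j^2 .$$
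Sum over $j$ and apply (10). ∎

## 6. Proofs of the upper bounds

Both algorithms first release $p$, and then compute a matrix $\hat B\in\mathcal B$ at cost at most $n\varepsilon/2$. They output
$$\hat W=\min\Big\{\Lambda,\ W[\hat B]\Big/\!\int W[\hat B]\Big\},$$
or $\hat W=1$ if the integral is zero. The loss is always at most $\Lambda^2$, so both theorems are trivial when $\rho n<128$.

It suffices to show that, except with probability $Ch^2$,
$$\min_{\sigma\in S_k}\|\hat B_\sigma-B^*\|\le C\tau.\tag{11}$$
Indeed, (3) and (11) give $\delta:=\delta_2(W[\hat B],F)\le C\tau$. The integral of $W[\hat B]$ is within $\delta$ of $\int F=\rho/p\ge1/(32\Lambda^2)$. If $\delta\le\rho/(2p)$, normalizing and truncating therefore gives $\delta_2(\hat W,W)\le C\delta$. Otherwise $\delta_2(\hat W,W)\le\Lambda\le C\delta$. Adding the contributions of the failure events, we get
$$\mathbb E\,\delta_2(\hat W,W)^2\le C\big(\mathbb E\tau^2+e^{-cn\varepsilon}\big).\tag{12}$$

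### Proof of Theorem 1

Let $c_1$ be a small constant, and set $\lambda=c_1\psi$ and $h=e^{-\lambda}$. We may assume that $n\varepsilon/k^2$ exceeds a large constant chosen after $c_1$, since otherwise the output $\hat W=1$ satisfies the theorem. Then $\lambda\ge1$ and (2) holds.

Let $y=\min\{h^{-2},20k\}$, and let $t$ be least with $\theta_t\le1/y$. Then $\theta_t\ge2^{-10}/y\ge2^{-15}/k$ and $t\le C\log y$. Apply Proposition 10 with $\mathcal V_j=\Gamma^k$ and $h_j=0$, and set
$$\hat B=\mathrm{Select}(\mathcal A,n,\theta_t).$$

**Cost.** The total cost is at most
$$C\big(k^2\lambda\log y+yk\log^2k+y\lambda\big).$$
The function $u/\log^2u$ increases for $u\ge e^2$, and $e^2\le y\le20k$. Hence $y\log^2k\le20k\log^2y$. Also $\log y\le C\min\{\lambda,\log k\}$. The cost is therefore at most
$$Ck^2\lambda\min\{\lambda,\log k\}\le Cc_1n\varepsilon,$$
by the definition of $\psi$. This is at most $n\varepsilon/2$ for small $c_1$.

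**Accuracy.** Consider the exceptional sets $I$ in Proposition 10 and in Lemma 8 with $\theta=\theta_t$.

- If $y=20k$, both sets have size less than 1, so they are empty.
- Otherwise $\theta_t\le h^2$ and $k/n\le1/(20k)\le h^2$, so both have size at most $18h^2k$.

In either case, restoring the exceptional rows and columns adds at most $36h^2$ to a squared error.

Thus $\mathcal A$ contains a matrix $B$ with $\|B_{z^*}-\Theta^*\|\le2\|B-B^*\|\le C\tau$. Lemma 7 with $r=n$, followed by Lemma 8, gives (11). Since $\psi\le n\varepsilon$, (12) proves the risk bound.

If $n\varepsilon\ge Ck^2\log k\log n$, then $e^{-c\psi}\le1/n$, which is absorbed by $\log k/(\rho n)$. ∎

### Proof of Theorem 2

Set $k=\lfloor c_1\sqrt{n\varepsilon}\rfloor$ and $h=k^{-\alpha}$, with $c_1$ small. We may assume that $k$ exceeds any fixed constant. Then (2) holds. Let $t$ be least with $\theta_t\le k^{-3/4}$. Then $\theta_t\ge2^{-10}k^{-3/4}$ and $2^t\le k$.

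**Row nets.** We use the Kolmogorov–Tikhomirov bound [14]: for $0<u\le1$, the $\alpha$-Hölder functions $[0,1]\to[0,1]$ with constant $M$ have a $u$-net in the supremum norm of log-cardinality at most $Cu^{-1/\alpha}$.

Let $\mathcal V_j$ be such a net for $u=(2^j/k)^\alpha$, evaluated at $1/k,2/k,\dots,1$. Each function $F(a/k,\cdot)$ belongs to this class, and $|B^*_{ab}-F(a/k,b/k)|\le Ch$. Hence we may take $h_j=C(2^j/k)^\alpha$, and
$$\sum_j\log|\mathcal V_j|\le C\sum_jk2^{-j}\le Ck,\qquad\sum_j\theta_jh_j^2\le Ch^2 .$$
At cost $Ck^2$, Proposition 10 releases a list $\mathcal A$ containing a matrix within $C\tau$ of $B^*$ outside at most $8k^{1/4}$ rows and columns.

**Copying rows.** We repair the last few rows by copying nearby ones. Put $m=\lfloor k^{1/3}\rfloor$. For a list $\mathcal L$, define
$$\mathrm{Copy}(\mathcal L)=\{B_\omega:\ B\in\mathcal L,\ \omega:[k]\to[k]\text{ moves at most }m\text{ points}\}.$$
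It has at most $k^{2m}|\mathcal L|$ elements.

*Claim.* If $|I|\le m$, then some such $\omega$ satisfies
$$\|B_\omega-B^*\|\le2\|(B-B^*)|_{I^c}\|+Ch .$$

To prove this, let $\omega$ fix $I^c$. Map the points $a\in I$ greedily to distinct points of $I^c$ with $|\omega(a)-a|<2m$. This is possible because, among $2m$ consecutive indices containing $a$, at most $2m-1$ are unavailable.

The map $\omega:[k]\to I^c$ is at most two-to-one, so $\|(B-B^*)_\omega\|\le2\|(B-B^*)|_{I^c}\|$. The matrix $B^*_\omega-B^*$ has at most $2mk$ nonzero entries, each of absolute value at most $M(4m/k)^\alpha+h$. Therefore
$$\|B^*_\omega-B^*\|^2\le C(m/k)^{1+2\alpha}\le Ch^2m^3/k\le Ch^2,$$
which proves the claim.

**Two final selections.** Set
$$B'=\mathrm{Select}\big(\mathrm{Copy}(\mathcal A),n,\theta_t\big),\qquad\hat B=\mathrm{Select}\big(\mathrm{Copy}(\{B'\}),n,1/(20k)\big).$$
These steps cost at most $Ck^{7/4}\log^2k$ and $Ck^{4/3}\log k$. The total cost is thus at most $Ck^2$, which is at most $n\varepsilon/2$ for small $c_1$.

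For large $k$ we have $8k^{1/4}\le m$, so the claim gives $\beta\le C\tau$ in the first selection. Lemmas 7 and 8 then give $\sigma$ and $I$ with
$$|I|\le9(k^{1/4}+1)\le m,\qquad\|(B'_\sigma-B^*)|_{I^c}\|\le C\tau .$$
By the claim, $\|(B'_\sigma)_\omega-B^*\|\le C\tau$ for some $\omega$. The matrix $B''=B'_{\sigma\omega\sigma^{-1}}$ belongs to $\mathrm{Copy}(\{B'\})$ and satisfies $B''_\sigma=(B'_\sigma)_\omega$. Using the equipartition $\sigma\circ z^*$, we get $\beta\le C\tau$ in the second selection as well.

Apply Lemmas 7 and 8 once more. Now $|I|\le9/20+9k^2/n<1$, so $I$ is empty and (11) holds. The theorem follows from (12) and (1). ∎

## 7. Proofs of the lower bounds

**Lemma 11.** Let $\Phi_1,\dots,\Phi_D$ be symmetric kernels with essentially disjoint supports such that
$$|\Phi_e|\le1,\qquad\int\Phi_e=0,\qquad\|\Phi_e\|_2^2\ge\gamma^2/D .$$
Suppose they all vanish on $S^c\times S^c$, where $S\subseteq[0,1]$ has measure $\eta>0$. For $\xi\in[-1,1]^D$ put $W_\xi=1+\sum_e\xi_e\Phi_e\in\mathcal W_2$. Suppose each $W_\xi$ is within $L_2$ distance $\delta>0$ of a symmetric step function $Y_\xi$ on one fixed partition into $K$ parts. If
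$$e^{4\eta n\varepsilon}K^{2K}(13\delta/\gamma)^D\le1/4,\tag{13}$$
then every $\varepsilon$-node-private estimator has risk at least $\delta^2/2$ at some $W_\xi$.

*Proof.* Let $\xi$ be uniform on $[-1,1]^D$. We first show that, for every fixed graphon $V$,
$$\Pr\big(\delta_2(W_\xi,V)\le\delta\big)\le K^{2K}(13\delta/\gamma)^D.\tag{14}$$
If the event is nonempty, fix $\xi^0$ in it. Every $\xi$ in the event has $\delta_2(Y_\xi,Y_{\xi^0})\le4\delta$. So some measure-preserving bijection $\phi$ gives $\|Y_\xi-Y_{\xi^0}^\phi\|_2\le5\delta$.

Choose two independent uniform points in each part $a$, and let $u(a),v(a)$ be the parts containing their images under $\phi$. Let $Y^{u,v}$ be the step function whose value on parts $(a,b)$ is the value of $Y_{\xi^0}$ on $(u(a),v(b))$. Then $\mathbb E\|Y_\xi-Y^{u,v}\|_2^2\le25\delta^2$. Hence $W_\xi$ lies within $6\delta$ of one of the $K^{2K}$ fixed functions $Y^{u,v}$.

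By orthogonality of the $\Phi_e$, each such condition confines $\xi$ to a Euclidean ball of radius $6\delta\sqrt D/\gamma$. This ball has volume at most $(6\sqrt{2\pi e}\,\delta/\gamma)^D$. Dividing by $2^D$ proves (14).

Now let $G^0$ be $G$ with all edges removed at the vertices with $x_i\in S$. Then $G^0$ is independent of $\xi$. By Markov's inequality, at most $4\eta n$ vertices have $x_i\in S$, except with probability $1/4$. Group privacy, (14) and (13) give
$$\Pr\big(\delta_2(\hat W(G),W_\xi)\le\delta\big)\le\tfrac14+e^{4\eta n\varepsilon}\Pr\big(\delta_2(\hat W(G^0),W_\xi)\le\delta\big)\le\tfrac12 .$$
So the average risk is at least $\delta^2/2$. ∎

### Proof of Theorem 3

Given mean-zero functions $\varphi_a$ with essentially disjoint supports and $|\varphi_a|\le1$, put
$$\Phi_{aa}=\varphi_a\otimes\varphi_a,\qquad\Phi_{ab}=\varphi_a\otimes\varphi_b+\varphi_b\otimes\varphi_a\quad(a<b).$$

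**(a)** Take $k$ equal blocks and $q=\lfloor k/2\rfloor$. For $a\le q$, let $\varphi_a$ be $+1$ on block $2a-1$, $-1$ on block $2a$, and zero elsewhere. Use all $D=q(q+1)/2\ge k^2/9$ kernels. We may take $\gamma=2/3$, $K=k$ and $\eta=1$. Since $K^{2K}\le e^{18D}$, condition (13) holds with $\delta=c\,e^{-4n\varepsilon/D}$.

**(b)** Let $q=\lfloor k/4\rfloor$ and $\eta=\min\{1/2,q^2/(n\varepsilon)\}$. Divide each of $S=[0,\eta]$ and $S^c$ into $2q$ equal blocks, and define the $\varphi_a$ on consecutive pairs of blocks as in (a). Use only the $D=q^2$ kernels with one factor supported in $S$ and the other in $S^c$.

Each has squared norm $2\eta(1-\eta)/q^2\ge\eta/D$, so we may take $\gamma=\sqrt\eta$ and $K=4q$. Since $e^{4\eta n\varepsilon}K^{2K}\le e^{36D}$, condition (13) holds with $\delta=c\sqrt\eta$.

**(c)** For $a\le q$, let $\varphi_a(x)=\sin(2\pi qx)$ on $[(a-1)/q,a/q]$ and zero elsewhere. Use all $D\ge q^2/2$ kernels, multiplied by $c_0q^{-\alpha}$, where $c_0=\min\{1,M/(2\pi)\}$.

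Before scaling, $\sum\xi_{ab}\Phi_{ab}$ is bounded by 1 and is $2\pi q$-Lipschitz in the $\ell_1$ distance. Since $\min\{2,2\pi u\}\le2\pi u^\alpha$, every $W_\xi$ belongs to $\mathcal H(\alpha,M)$.

Take $\gamma=c_0q^{-\alpha}/3$, $\delta=\gamma/40$ and $\eta=1$. By the Lipschitz bound, $K=2000q$ equal blocks approximate every $W_\xi$ within $\delta$. The logarithm of the left side of (13) is at most
$$4n\varepsilon+2K\log K-q^2/2 .$$
This is below $-\log4$ for $q=\lceil C\sqrt{1+n\varepsilon}\,\rceil$. The resulting lower bound is $\delta^2/2\ge c(1+n\varepsilon)^{-\alpha}$. ∎
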